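\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{defi*}{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\Ch}{\mathrm{Ch}^b}
\newcommand{\CCh}{\mathbb{C}\mathrm{h}^b}
\newcommand{\Kb}{\mathcal K^b}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\St}{\mathrm{St}}
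\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mot}{\mathrm{Mot}^{\mathrm{loc}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dpb}[1]{\mathbin{\vec\times_{#1}}}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator*{\colim}{colim}

\title{The homotopy category of categorical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the homotopy category and the derived category of bounded complexes of stable $\infty$-categories, answering a question of Christ, Dyckerhoff and Walde. Inverting one elementary move, a categorified Gaussian elimination, produces a stable $\infty$-category in which the categorified mapping cone is the cofiber. It is universal with this property, and its mapping spectra are the algebraic $K$-theory of the lax mapping complexes. The homotopy category and the derived category turn out to be the universal additive and the universal localizing invariant. As a consequence, two countable stable $\infty$-categories have the same localizing motive if and only if they are connected by finitely many derived eliminations. We also prove that the theory has no nontrivial refinement which retains natural transformations as $2$-morphisms.
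\end{abstract}

\tableofcontents

\section{Introduction}

This article constructs the homotopy theory of bounded complexes of stable $\infty$-categories and determines what it is.

Christ, Dyckerhoff and Walde \cite{CDW23,CDW24} have developed the additive part of a categorified homological algebra, in which stable $\infty$-categories replace abelian groups and semiorthogonal decompositions replace direct sums. Their theory has mapping complexes, null-homotopies, and two versions $\Cof(f)$ and $\Fib(f)[1]$ of the cone of a chain map. The homotopical part has been missing, and this shows in several places:
\begin{itemize}
\item In \cite[\S9]{CDW24} the authors ask for an analog of the stable $\infty$-category of complexes up to homotopy, and for a sense in which the cone is a cofiber. They describe this goal as out of reach and prove a strict universal property instead.
\item The two cones are known to agree only under adjointability conditions on $f$ \cite[\S8]{CDW24}.
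\item The construction of a derived category is left open in \cite[\S1]{CDW23}. There has been no equivalence relation under which to compare complexes that depend on choices, such as Fukaya--Seidel complexes.
\end{itemize}

\subsection{Gaussian elimination}

Let $\A$ be an $(\infty,2)$-category which is enriched in stable $\infty$-categories and has a zero object and directed pullbacks. Directed pullbacks are what one needs to form $\Fib(f)$ for every $f$. Examples are the $(\infty,2)$-categories of small or of presentable stable $\infty$-categories, their $k$-linear versions, and that of smooth and proper dg categories.

Suppose that the differential of a complex $A$ identifies a semiorthogonal component $X$ of $A_n$ with a semiorthogonal component of $A_{n-1}$. Then the two copies of $X$ can be cancelled:
\[
(\cdots\to A_n\to A_{n-1}\to\cdots)\ \longrightarrow\ (\cdots\to A_n/X\to A_{n-1}/X\to\cdots).
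\]
We call this chain map an \emph{elimination}.

\begin{defi*}[Definition \ref{def:elim}]
The \emph{homotopy category} $\Kb(\A)$ is the $\infty$-categorical localization of the $\infty$-category $\Ch(\A)$ of bounded complexes at the eliminations.
\end{defi*}

No limits, colimits or desuspensions are adjoined, and the definition does not mention $K$-theory. Table \ref{table} summarizes how our results extend the dictionary of \cite{CDW24}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\centering
\begin{tabular}{ll}
classical & categorified\\ \hline
cancelling an invertible entry of $d$ & elimination\\
unipotent matrices are invertible & unipotent functors become invertible\\
spectrum of the mapping complex & $K$-theory of the lax mapping complex\\
homotopy category & universal additive invariant\\
derived category & universal localizing invariant
\end{tabular}
\caption{Categorification rules for the homotopy theory of complexes}
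\label{table}
\end{table}

\subsection{The homotopy category}

Our main result answers the question of \cite[\S9]{CDW24}.

\begin{thm*}[Theorems \ref{thm:stable} and \ref{thm:univ}, Corollary \ref{cor:cone}]
The $\infty$-category $\Kb(\A)$ is stable, and its suspension is the shift of complexes. For every chain map $f$, the complex $\Fib(f)$ is the fiber of $f$. If $\A$ has directed pushouts, then $\Cof(f)$ is the cofiber of $f$.

Every functor from $\Ch(\A)$ to an $\infty$-category which turns the complexes $\Fib(f)$ into fibers factors uniquely through $\Kb(\A)$.
\end{thm*}

In particular, the two cones always agree up to homotopy. Both the morphisms and the equivalence classes of objects of $\Kb(\A)$ can be determined.

\begin{thm*}[Theorems \ref{thm:univ}, \ref{thm:maps} and \ref{thm:objects}]
The functor $X\mapsto X[0]$ to $\Kb(\A)$ is the universal additive invariant of $\A$. For bounded complexes $A$ and $B$ there is a natural equivalence of spectra
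\[
\map_{\Kb(\A)}(A,B)\simeq \Tot K\bigl(\Map^{\lax}_\bullet(A,B)\bigr),
\]
where $\Map^\lax_\bullet$ is the lax mapping complex of \cite{CDW24} and $K$ is connective algebraic $K$-theory. If $\A$ has countable products, then $A$ and $B$ are equivalent in $\Kb(\A)$ if and only if they are joined by a finite zigzag of eliminations.
\end{thm*}

Thus $\Kb(\A)$ is the $\infty$-category of finite additive noncommutative motives. Every such motive is represented by a complex with $d^2=0$, and every morphism by a roof of chain maps.

These results also limit what can be hoped for. In \cite[\S1]{CDW23}, the authors look for an $(\infty,2)$-categorical theory that sees more than additive invariants. By the theorems above, any theory in which cones are cofibers sees only additive invariants. It is trivial if it also retains natural transformations as $2$-morphisms (Theorem \ref{thm:nogo}). It is also trivial if $\A$ is lax additive in the infinitary sense (Example \ref{exa:swindle}), so one has to work with small categories rather than presentable ones.

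\subsection{The derived category}

For idempotent complete stable $\infty$-categories we may cancel any thick subcategory $X\subset A_n$ on which $d$ is fully faithful. Inverting these \emph{derived eliminations} defines the derived category $\Db$.

\begin{thm*}[Theorems \ref{thm:derived} and \ref{thm:motives}]
The derived category is stable and is the target of the universal localizing invariant. The derived category of countable stable $\infty$-categories embeds fully faithfully into the $\infty$-category $\Mot$ of localizing motives, and generates it freely under $\aleph_1$-filtered colimits. Two countable idempotent complete stable $\infty$-categories have equivalent localizing motives if and only if they are joined by a finite zigzag of derived eliminations.
\end{thm*}

\subsection{Relation to earlier work}

Categorical complexes, their cones and their mapping complexes are taken from \cite{CDW23,CDW24}. Eliminations are modelled on Whitehead's elementary collapses \cite{Whi50} and on Gaussian elimination for ordinary complexes \cite{Bar07}. The universal property of the bounded derived category of an ordinary exact category is proved in \cite[\S7.4]{BCKW}.

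Universal additive and localizing invariants were constructed by Tabuada \cite{Tab08} and by Blumberg, Gepner and Tabuada \cite{BGT13}, as localizations of presheaf categories. Mazel-Gee and Stern \cite{MGS} extended the additive version to locally stable $(\infty,2)$-categories. Given our universal property, the formula for $\map(X[0],Y[0])$ is their Theorem~A.

The closest precedent for our method is the theorem of Ramzi, Sosnilo and Winges \cite{RSW25} that $\Mot$ is the localization of the $\infty$-category of stable $\infty$-categories at the functors inverted by all finitary localizing invariants. Like them, we use Cisinski's version \cite{Cis19} of Brown's homotopical algebra \cite{Bro73}. In our case the weak equivalences are given only by generators, and the work lies in verifying Brown's axioms for them. The comparison of $\Db$ with $\Mot$ uses a second theorem of \cite{RSW25}, which rests on work of Efimov \cite{Efi25}. The main results that we quote are stated in Appendix \ref{app}.

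\section{Complexes in additive 1-categories}\label{sec:classical}

The classical case will serve as a guide, although nothing below depends on it. In an additive category, call a chain map a fibration if it is the projection onto a direct summand in each degree. The stability of the homotopy category can be deduced from three facts:
\begin{enumerate}[label=(\alph*)]
\item Every chain map is a homotopy equivalence followed by a fibration.
\item Every fibration $E\to B$ with kernel $N$ is isomorphic to the mapping fiber of a chain map $g\colon B\to N[1]$.
\item Up to isomorphism over $B$, the mapping fiber depends only on the homotopy class of~$g$.
\end{enumerate}
By (b) and (c), a fibration is a homotopy equivalence exactly when its kernel is contractible. Such fibrations are therefore stable under base change, and together with (a) this makes Brown's theory applicable.

Both (b) and (c) rely on the short five lemma, that is, on the invertibility of unipotent matrices. This fails for stable $\infty$-categories. The functor
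\begin{equation}\label{eq:arrow}
X^{\Delta^1}\longrightarrow X\times X,\qquad (x\to y)\mapsto(x,y)
\end{equation}
is an equivalence on both semiorthogonal components, but it is not an equivalence. We will show that functors of this kind become invertible once eliminations do (Proposition \ref{prop:five}). Versions of (a), (b) and (c) are then proved in Lemma \ref{lem:factor}, Lemma \ref{lem:classify} and Proposition \ref{prop:invariance}.

\section{Preliminaries}

\subsection{Locally stable $(\infty,2)$-categories}

We use $(\infty,2)$-categories in the model-independent way of \cite[\S3]{CDW24}. Throughout, $\A$ is an $(\infty,2)$-category with the following properties:
\begin{itemize}
\item It is \emph{locally stable}: the hom-categories are stable, and composition is exact in each variable.
\item It has a zero object.
\item It has \emph{directed pullbacks}: for $f\colon Y\to Z$ and $g\colon X\to Z$ there is an object $Y\dpb{Z}X$ representing the $\infty$-categories of triples
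\[
(y\colon T\to Y,\ \ x\colon T\to X,\ \ u\colon fy\to gx).
\]
\end{itemize}
We fix a universe in which $\A$ is small, and write $\A_1$ for the underlying $\infty$-category. The notation $x:X$ means a $1$-morphism $T\to X$ from an unspecified object $T$. By the Yoneda lemma, $1$- and $2$-morphisms may be defined by formulas in such elements.

The space of equivalences between a $1$-morphism and $0$ is empty or contractible, so vanishing is a property. Taking $Z=0$ shows that $\A$ has finite products. They are also coproducts, since $f\colon X\to T$ and $g\colon Y\to T$ extend uniquely to $(x,y)\mapsto fx\oplus gy$.

\subsection{Split sequences}

A \emph{kernel} of $p\colon E\to Y$ is a morphism $i\colon X\to E$ which identifies each $\A(T,X)$ with the full subcategory of those $e\colon T\to E$ with $pe\simeq0$. Cokernels are defined dually.

\begin{defi}
A morphism $p\colon E\to Y$ is a \emph{projection} if it has a kernel $i\colon X\to E$ and a right adjoint $r$ with invertible counit. We then call $X\to E\to Y$ a \emph{split sequence}.
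\end{defi}

The fiber of the unit is killed by $p$, so there is a morphism $q\colon E\to X$ with a fiber sequence
\begin{equation}\label{eq:sod}
iq\longrightarrow\id_E\longrightarrow rp.
\end{equation}
All mapping spaces from $ix$ to $ry$ are contractible. Hence $q$ is right adjoint to $i$, with $qi\simeq\id$ and $qr\simeq0$. Conversely, these adjunctions and relations imply that $i$ is a kernel of $p$. Split sequences are therefore preserved by locally exact functors. They are the semiorthogonal decompositions, with no gluing functor required. They are called split-exact sequences in \cite{BGT13} and $1$-localization sequences in \cite{MGS}.

\begin{lem}\label{lem:split}
\leavevmode
\begin{enumerate}
\item The sequences $X\to Y\dpb{Z}X\to Y$ are split, and every split sequence is of this form.
\item Base changes of projections exist and are projections. Composites of projections are projections.
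\item In a split sequence, $p$ is a cokernel of $i$.
\item Let $X\to E\to Y$ and $X'\to X\to X''$ be split sequences. Then there are split sequences $X'\to E\to E'$ and $X''\to E'\to Y$, where the maps in the second are induced by \textup{(3)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The right adjoint is $y\mapsto(y,0,0)$. Conversely, given a split sequence, form the directed pullback of $r$ and $i[1]$. The morphisms
\[
e\mapsto(pe,\ qe,\ rpe\to iqe[1])\qquad\text{and}\qquad(y,x,u)\mapsto\fib(u)
\]
are mutually inverse, because any fiber sequence $ix\to e\to ry$ is uniquely equivalent to \eqref{eq:sod} evaluated at $e$.

(2) The base change of $Y\dpb{Z}X$ along $Y'\to Y$ is $Y'\dpb{Z}X$. For a composite $E\to Y\to Y''$ the right adjoints compose, and the kernel is the base change of $E$ to the kernel of $Y\to Y''$.

(3) If $fi\simeq0$, then $f\to frp$ is invertible by \eqref{eq:sod}. Moreover $gpr\simeq g$ for all $g$.

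(4) Denote the structure maps of the second sequence by $i',q',p',r'$. Let $E'$ be the directed pullback of $r$ and $ir'[1]$. By (1), its elements are identified with those $e:E$ for which $q'qe\simeq0$, and it sits in a split sequence $X''\to E'\to Y$. The inclusion $E'\to E$ has the left adjoint
\[
e\mapsto\cof(ii'q'qe\to e).
\]
This left adjoint has kernel $X'$, lies over $Y$, and restricts to $p'$ on $X$.
\end{proof}

\subsection{Chain complexes}

Let $\CCh(\A)$ be the $(\infty,2)$-category of diagrams $(\mathbb Z,\leq)^\op\to\A$ with $d^2\simeq0$ and finitely many nonzero terms. Let $\Ch(\A)$ be its underlying $\infty$-category. The poset $\mathbb Z$ is freely generated by its consecutive arrows. So a chain map is a family $f_n$ together with equivalences $df_n\simeq f_{n-1}d$, and there are no further coherences. The $(\infty,2)$-category $\CCh(\A)$ is locally stable and has directed pullbacks, computed degreewise.

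As in \cite{CDW24}, the shift $A[m]$ has terms $A_{n-m}$ and differential $d[m]$. We write $X[n]$ for the object $X$ placed in degree $n$. The \emph{disk} $D^nX$ is the complex $\id\colon X\to X$ in degrees $n$ and $n-1$. It satisfies
\begin{equation}\label{eq:disk}
\Map(D^nX,A)\simeq\Map(X,A_n),\qquad \Map(A,D^nX)\simeq\Map(A_{n-1},X).
\end{equation}

A chain map $p\colon E\to B$ is a \emph{fibration} if each $p_n$ is a projection. The adjoints need not commute with the differentials. The kernels form a complex $N$, and we call $N\to E\to B$ a \emph{split sequence of complexes}. By Lemma \ref{lem:split}, fibrations are closed under composition and base change, and $B$ is the cokernel of $N\to E$. For example, the brutal truncations form split sequences
\begin{equation}\label{eq:trunc}
\sigma_{\leq k}A\longrightarrow A\longrightarrow\sigma_{>k}A.
\end{equation}

\section{Eliminations and mapping fibers}

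\begin{defi}\label{def:elim}
An \emph{elimination} is a fibration whose kernel is equivalent to a disk. We denote the localization at the eliminations by
\[
\ell\colon\Ch(\A)\longrightarrow\Kb(\A).
\]
A \emph{collapse} is a finite composite of eliminations. A complex $N$ is \emph{collapsible} if $N\to0$ is a collapse.
\end{defi}

Equivalences are eliminations, and collapses are stable under base change. We take $\ell$ to be the identity on objects. A morphism of the homotopy $1$-category $h\Kb(\A)$ is \emph{simple} if it is a composite of eliminations and their inverses. A chain map is simple if its image is. Simple maps satisfy two-out-of-three. We write $A\sim B$ if there is a simple morphism from $A$ to $B$, that is, a finite zigzag of eliminations.

\begin{exa}
Consider the two-term complex $\Perf(\mathbb P^n_k)\to\Perf(\mathbb P^{n-1}_k)$ given by restriction to a hyperplane. Eliminating $\mathcal O,\dots,\mathcal O(n-1)$ in turn collapses it to $\Perf(k)$. In particular, eliminations can change the kernel of the differential.
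\end{exa}

\begin{lem}\label{lem:collapse}
A fibration is a collapse if and only if its kernel is collapsible. Hence, if the outer terms of a split sequence of complexes are collapsible, so is the middle term.
\end{lem}

\begin{proof}
The kernel of a collapse is collapsible by base change. Conversely, let $p\colon E\to B$ have collapsible kernel $N$. We use induction on the number of eliminations in $N\to0$. If $N\simeq0$, then $p$ is an equivalence by \eqref{eq:sod}. Otherwise, let $N\to N''$ be the first elimination, with kernel $D$. By Lemma \ref{lem:split}(3) and (4), the map $D\to E$ has a cokernel $E'$, computed degreewise. The map $E\to E'$ is an elimination, and $E'\to B$ is a fibration with kernel $N''$.
\end{proof}

\begin{con}[\cite{CDW23}, {\cite[\S8]{CDW24}}]
The \emph{mapping fiber} of a chain map $f\colon A\to B$ is the complex with terms
\[
\Fib(f)_n=A_n\dpb{B_n}B_{n+1}=\{(a,\ b,\ u\colon fa\to db)\}
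\]
and differential
\[
d(a,b,u)=\bigl(da,\ \fib(u),\ fda\simeq d\fib(u)\bigr).
\]
Here $d\fib(u)\to dfa\simeq fda$ is invertible because $d^2b\simeq0$. The construction is functorial in $f$, since it can be carried out in any $(\infty,2)$-category of diagrams in $\A$. The map $\Fib(f)\to A$ is a fibration with kernel $B[-1]$. Writing $PB=\Fib(\id_B)$, we have a pullback square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Fib(f)\ar[r]\ar[d]&PB\ar[d]\\
A\ar[r,"f"]&B.
\end{tikzcd}
\end{equation}
\end{con}

\begin{lem}\label{lem:path}
Let $f\colon A\to B$ be a map of complexes that vanish above degree $k$, and suppose that $f_n$ is an equivalence for $n<k$. Then there is a split sequence
\[
P(\sigma_{<k}B)\longrightarrow\Fib(f)\longrightarrow\bigl(A_k\xrightarrow{f_k}B_k\bigr),
\]
where the last complex sits in degrees $k$ and $k-1$. In particular, $PB$ is collapsible for every $B$.
\end{lem}

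\begin{proof}
The last complex is $\Fib(\sigma_{\geq k}f)$, and the map to it comes from functoriality. It is the identity in degree $k$, and its target vanishes below degree $k-1$. In degree $k-1$ it is $(a,b,u)\mapsto b$, which has kernel $A_{k-1}$ and right adjoint $b\mapsto(f^{-1}db,b,\id)$. So it is a fibration, and its kernel is $\Fib(\sigma_{<k}f)\simeq P(\sigma_{<k}B)$. The last claim follows from Lemma \ref{lem:collapse} by induction on the length of $B$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $f\colon A\to B$ be a chain map such that $f_n$ is an equivalence for $n>k$. Then $f\simeq ps$, where $s$ is a section of a collapse and $p$ is a fibration with kernel $\Fib(\sigma_{\leq k}f)$. Taking $k$ large, every chain map is a simple map followed by a fibration.
\end{lem}

\begin{proof}
Let $Q$ be the directed pullback of $f$ and $P(\sigma_{\leq k}B)\to\sigma_{\leq k}B\to B$. For $n>k$ we have $Q_n=A_n$. For $n\leq k$ the elements of $Q_n$ have the form
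\[
(a,\ c,\ b,\ fa\to c\to db),\qquad a:A_n,\quad c:B_n,\quad b:(\sigma_{\leq k}B)_{n+1}.
\]
The fibration $Q\to A$ has kernel $P(\sigma_{\leq k}B)$, so it is a collapse by Lemmas \ref{lem:collapse} and \ref{lem:path}. Let $s$ be its section $a\mapsto(a,0,0)$. Let $p\colon Q\to B$ be the fiber of the tautological $2$-morphism $fa\to c$. This is a chain map, and $ps\simeq f$.

For $n>k$ the component $p_n=f_n$ is an equivalence. For $n\leq k$ we have
\[
\Map\bigl((a,c,b),(0,y[1],0)\bigr)\simeq\Map\bigl(\cof(fa\to c),y[1]\bigr)\simeq\Map\bigl(p(a,c,b),y\bigr).
\]
So $y\mapsto(0,y[1],0)$ is a right adjoint of $p_n$ with invertible counit. The kernel of $p$ consists of the elements for which $fa\to c$ is invertible. It is therefore $A\times_BP(\sigma_{\leq k}B)\simeq\Fib(\sigma_{\leq k}f)$.
\end{proof}

\begin{defi}
A morphism $\varphi\colon E\to E'$ of $\A$ is \emph{unipotent} if it is collapsible as a two-term complex.
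\end{defi}

\begin{rem}\label{rem:unipotent}
Equivalences are unipotent. Suppose that $\varphi$ commutes with projections $E\to Y$ and $E'\to Y$, and induces a unipotent morphism on their kernels. Then $\varphi$ is unipotent, by Lemma \ref{lem:collapse} applied to the fibration from $(E\to E')$ to the disk on $Y$. For instance, \eqref{eq:arrow} is unipotent.
\end{rem}

The next result replaces the five lemma. It requires no compatibility between the differentials and the decompositions that witness unipotence.

\begin{prop}\label{prop:five}
A chain map whose components are unipotent is simple.
\end{prop}

\begin{proof}
Let $f\colon A\to B$ be such a map. Let $A^{(k)}$ be the complex with terms $A_n$ for $n\geq k$ and $B_n$ for $n<k$, joined by the differential $df_k$. Then $f$ is a finite composite of maps $A^{(k)}\to A^{(k+1)}$, each given by $f_k$ in degree $k$ and by identities elsewhere. We may therefore assume that $f_n$ is an equivalence for $n\neq k$.

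Factor $f\simeq ps$ as in Lemma \ref{lem:factor}. By Lemma \ref{lem:path}, the kernel of $p$ is the middle term of a split sequence with outer terms $P(\sigma_{<k}B)$ and $(A_k\to B_k)$. Both are collapsible, so $p$ is a collapse by Lemma \ref{lem:collapse}.
\end{proof}

\section{Stability}

For a complex $A$, let $\G(A)\subset\Ch(\A)_{/A}$ be the full subcategory of collapses $A'\to A$. Theorem \ref{thm:fractions} gives
\begin{equation}\label{eq:fractions}
\Map_{\Kb(\A)}(A,B)\simeq\colim_{A':\G(A)^\op}\Map_{\Ch(\A)}(A',B).
\end{equation}
The $\infty$-category $\G(A)$ has finite products, so this colimit is sifted. Hence $\ell$ preserves finite products. Since $\G(0)$ has the initial object $0$, the formula also shows that $\ell(0)$ is initial. Thus $\Kb(\A)$ is pointed.

We now prove the analogs of facts (b) and (c) of Section \ref{sec:classical}.

\begin{lem}\label{lem:classify}
Let $N\to E\to B$ be a split sequence of complexes. There are a chain map $g\colon B\to N[1]$ and a chain map $E\to\Fib(g)$ over $B$ which is an equivalence on kernels. This map is simple.
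\end{lem}

\begin{proof}
Let $q\colon E_n\to N_n$ be the right adjoints of the inclusions. Applying $d$ to the counit $iqe\to e$ and transposing gives $\mu_e\colon dqe\to qde$. The elements of $P(N[1])_n$ are the triples $(c,b,u\colon c\to db[1])$ with $c:N_{n-1}$ and $b:N_n$. Define
\[
h_n\colon E_n\to P(N[1])_n,\qquad e\mapsto\bigl(\cof(\mu_e),\ qe,\ \cof(\mu_e)\to dqe[1]\bigr).
\]
The element $dh(e)$ has second entry $qde$ and invertible third entry. The same holds for $h(de)$, because the target of $\mu_{de}$ is zero. A triple with invertible third entry is determined by its second entry. Hence $dh\simeq hd$, and $h$ is a chain map.

For $x:N_n$ the map $\mu_{ix}$ is invertible, so $h(ix)=(0,x,0)$. The composite $E\to P(N[1])\to N[1]$ therefore kills $N$ and descends to a chain map $g\colon B\to N[1]$. The pullback \eqref{eq:square} gives a map $E\to\Fib(g)$ over $B$, which is degreewise the identity on kernels. It is simple by Remark \ref{rem:unipotent} and Proposition \ref{prop:five}.
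\end{proof}

\begin{lem}\label{lem:proper}
Let $u\colon A''\to A'$ be a morphism in $\G(A)$. Then every base change of $u$ along a fibration is simple.
\end{lem}

\begin{proof}
Call a chain map \emph{good} if all its base changes along fibrations are simple. Collapses are good. Good maps are closed under composition and under base change along fibrations. The map $u$ factors as
\[
A''\longrightarrow A''\times_AA'\longrightarrow A',
\]
a section of a collapse followed by a collapse. So it suffices to show that every section $s$ of a collapse $A'\to A$ is good.

Write this collapse as an elimination $\varepsilon\colon A'\to\bar A$ followed by a shorter collapse $\bar A\to A$. Then $s$ factors as
\[
A\longrightarrow A\times_{\bar A}A'\longrightarrow A'.
\]
The first map is a section of an elimination. The second is the base change of the section $\varepsilon s$ along the fibration $\varepsilon$. By induction, we may assume that $s$ is a section of an elimination $A'\to A$, with kernel $D=D^nX$.

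Let $p\colon E\to A'$ be a fibration with kernel $N$. Let $s^*E$ and $E_D$ be its base changes to $A$ and to $D$. The fibration $E_D\to D$ has a section in degree $n$. By \eqref{eq:disk}, this extends to a chain map $t\colon D\to E_D$ with $pt\simeq\id_D$. Consider the chain map
\[
\varphi\colon s^*E\times D\longrightarrow E,\qquad(e,x)\mapsto e\oplus tx.
\]
It commutes with the fibrations from both sides to $A$, and on their kernels it is the map $N\times D\to E_D$. The latter commutes with the fibrations to $D$ and is the identity on their common kernel $N$. Applying Remark \ref{rem:unipotent} twice, we see that the components of $\varphi$ are unipotent. So $\varphi$ is simple by Proposition \ref{prop:five}. The inclusion $s^*E\to s^*E\times D$ is a section of an elimination. Hence the composite $s^*E\to E$ is simple.
\end{proof}

\begin{prop}\label{prop:invariance}
Let $g_0,g_1\colon B\to M$ be chain maps with $\ell(g_0)\simeq\ell(g_1)$. Then there is a simple isomorphism $\Fib(g_0)\cong\Fib(g_1)$ over $B$ in $h\Kb(\A)$.
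\end{prop}

\begin{proof}
To a collapse $B'\to B$ and a chain map $g\colon B'\to M$, assign the object
\[
\Fib(g)\to B'\to B
\]
of the slice of $h\Kb(\A)$ over $B$, considered up to simple isomorphism. This depends only on the component of $g$ in $\Map(B',M)$. For a morphism $u\colon B''\to B'$ in $\G(B)$, the map $\Fib(gu)\to\Fib(g)$ is a base change of $u$ along a fibration. It is simple by Lemma \ref{lem:proper}. So the assignment factors through $\colim_{B'}\pi_0\Map(B',M)$. By \eqref{eq:fractions}, this is the set of morphisms $B\to M$ in $h\Kb(\A)$.
\end{proof}

\begin{cor}\label{cor:trivial}
Let $p\colon E\to B$ be a fibration with kernel $N$. Then $\ell(p)$ is an equivalence if and only if $\ell(N)\simeq0$. In this case $E\sim B\times N$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:classify}, we may assume that $E=\Fib(g)$ for some $g\colon B\to N[1]$. Each of the two conditions implies $\ell(g)\simeq0$. For the first, note that $gp$ factors through the collapsible complex $P(N[1])$. For the second, note that the shift preserves eliminations and so descends to an autoequivalence of $\Kb(\A)$.

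Since $\Fib(0)\simeq B\times N$, Proposition \ref{prop:invariance} now gives $E\sim B\times N$ and identifies $\ell(p)$ with the product projection $\ell B\times\ell N\to\ell B$. In a pointed $\infty$-category, this projection is an equivalence if and only if $\ell N\simeq0$.
\end{proof}

\begin{thm}\label{thm:stable}
The $\infty$-category $\Kb(\A)$ is stable, with suspension induced by the shift. The functor $\ell$ preserves pullbacks along fibrations. In particular, it takes split sequences of complexes, and the sequences $\Fib(f)\to A\to B$, to fiber sequences.
\end{thm}

\begin{proof}
Let $W$ be the class of all chain maps inverted by $\ell$. It satisfies two-out-of-three, and $\ell$ is also the localization at $W$. By Corollary \ref{cor:trivial}, the fibrations in $W$ are stable under base change. By Lemma \ref{lem:factor}, every chain map is a map in $W$ followed by a fibration. So Theorem \ref{thm:brown} shows that $\Kb(\A)$ has finite limits and that $\ell$ preserves pullbacks along fibrations.

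We have $\ell(PB)\simeq0$ by Lemma \ref{lem:path}. Hence \eqref{eq:square} exhibits $\Fib(f)$ as the fiber of $f$. For $f\colon0\to B$, this gives a natural equivalence $\Omega\ell(B)\simeq\ell(B[-1])$. So $\Omega$ is the autoequivalence induced by $[-1]$. A pointed $\infty$-category with finite limits on which $\Omega$ is invertible is stable \cite[Corollary 1.4.2.27]{HA}.
\end{proof}

\section{Universal property of the homotopy category}

\begin{defi}
A functor $F\colon\Ch(\A)\to\D$ \emph{respects mapping fibers} if every $F(PB)$ is terminal and $F$ takes every square \eqref{eq:square} to a pullback. For stable $\D$, a functor $G\colon\A_1\to\D$ is an \emph{additive invariant} if it preserves the zero object and takes split sequences to fiber sequences.
\end{defi}

Let $F$ be a functor to a stable $\infty$-category which preserves the zero object. A sequence $A'\to A\to A''$ with vanishing composite determines a square with fourth corner $0$. We call the total cofiber of its image the \emph{defect} of $F$ on the sequence. It vanishes exactly when the image is a fiber sequence.

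\begin{lem}\label{lem:filtration}
Let $\D$ be stable, let $F\colon\Ch(\A)\to\D$ respect mapping fibers, and put $G(X)=F(X[0])$. Then $F(A)$ has a natural finite filtration with graded pieces $\Sigma^nG(A_n)$. Consequently, the defect of $F$ on $A'\to A\to A''$ has a finite filtration whose graded pieces are shifts of the defects of $G$ on $A'_n\to A_n\to A''_n$.
\end{lem}

\begin{proof}
The square for $0\to B$ gives $F(B[-1])\simeq\Omega F(B)$, naturally in $B$. By pasting of pullbacks, $F$ takes every sequence $B[-1]\to\Fib(f)\to A$ to a fiber sequence. The sequences \eqref{eq:trunc} are of this form. Indeed, in each degree either the kernel or the quotient vanishes, so the comparison map of Lemma \ref{lem:classify} is an equivalence. The objects $F(\sigma_{\leq n}A)$ therefore form the required filtration.
\end{proof}

\begin{lem}\label{lem:homological}
Let $\D$ be stable. A functor $F\colon\Ch(\A)\to\D$ respects mapping fibers if and only if it satisfies the following condition:
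\begin{itemize}
\item[\textup{(H)}] $F$ vanishes on disks and takes split sequences of complexes to fiber sequences.
\end{itemize}
\end{lem}

\begin{proof}
Under (H), the functor $F$ vanishes on collapsible complexes such as $PB$. The vertical maps of \eqref{eq:square} are fibrations with the same kernel, so the square goes to a pullback.

Conversely, let $F$ respect mapping fibers. It vanishes on $D^nX=P(X[n])$. By Lemma \ref{lem:filtration}, it remains to show that $G$ is additive. Consider a split sequence $X\to Y\dpb{Z}X\to Y$, formed from $f\colon Y\to Z$ and $g\colon X\to Z$. Let $B$ be the complex $g\colon X\to Z$ in degrees $1$ and $0$, and view $f$ as a chain map $Y[0]\to B$. The sequence
\[
B[-1]\longrightarrow\Fib(f)\longrightarrow Y[0]
\]
is the given one in degree $0$, is $Z=Z\to0$ in degree $-1$, and vanishes elsewhere. The defect of $F$ on it is zero. By Lemma \ref{lem:filtration}, so is the defect of $G$ on the given sequence.
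\end{proof}

\begin{thm}\label{thm:univ}
\leavevmode
\begin{enumerate}
\item The functor $\ell$ respects mapping fibers. Every functor from $\Ch(\A)$ to an $\infty$-category which respects mapping fibers factors uniquely through $\ell$.
\item For every stable $\infty$-category $\D$, restriction gives equivalences between the $\infty$-categories of
\begin{itemize}
\item exact functors $\Kb(\A)\to\D$,
\item functors $\Ch(\A)\to\D$ which respect mapping fibers,
\item additive invariants $\A_1\to\D$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first claim is contained in Theorem \ref{thm:stable}. Let $F\colon\Ch(\A)\to\D$ respect mapping fibers, and let $T:\D$. The pointed spaces $\Map(T,F(B[n]))$ form a spectrum, naturally in $B$. This spectrum-valued functor respects mapping fibers, because a shift of a square \eqref{eq:square} is again such a square. By Lemma \ref{lem:homological}, it inverts eliminations. Since $T$ is arbitrary, so does $F$.

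(2) We use condition (H). A functor satisfying (H) descends to $\Kb(\A)$. By \eqref{eq:fractions} and Lemma \ref{lem:factor}, every arrow of $\Kb(\A)$ is equivalent to the image of a fibration. So every fiber sequence comes from a split sequence, and the descended functor is exact. Together with Theorem \ref{thm:stable}, this proves the first equivalence.

For $a\leq0\leq b$, let $\mathcal H[a,b]$ be the $\infty$-category of those $\D$-valued functors on complexes concentrated in degrees $[a,b]$ which satisfy (H) there. Then $\mathcal H[0,0]$ consists of the additive invariants, and the limit of the $\mathcal H[a,b]$ consists of the functors satisfying (H). It suffices to show that restriction is an equivalence whenever the interval is shortened by one.

Let $A$ be concentrated in degrees $[a,b+1]$. Put $D_A=D^{b+1}(A_{b+1})$ and $\sigma=\sigma_{\leq b}$. The counit $D_A\to A$ from \eqref{eq:disk} gives a natural square
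\[
\begin{tikzcd}
\sigma D_A\ar[r]\ar[d]&D_A\ar[d]\\
\sigma A\ar[r]&A.
\end{tikzcd}
\]
Its rows extend to split sequences with the same quotient. So every $F$ in $\mathcal H[a,b+1]$ satisfies
\[
F(A)\simeq\cof\bigl(F(\sigma D_A)\to F(\sigma A)\bigr),
\]
naturally in $A$ and $F$. Conversely, the right hand side makes sense for every $F$ in $\mathcal H[a,b]$ and defines an extension of $F$. This extension vanishes on the disks $D^{b+1}X$. It takes split sequences to fiber sequences, because $A\mapsto\sigma D_A$ and $A\mapsto\sigma A$ preserve split sequences. We have thus found an inverse to $\mathcal H[a,b+1]\to\mathcal H[a,b]$.

For $\mathcal H[a-1,b]\to\mathcal H[a,b]$, use the unit $A\to D^a(A_{a-1})$. It is an equivalence on the kernels of the fibrations to the truncations $\sigma_{\geq a}$. The same argument gives the inverse
\[
F(A)\simeq\fib\bigl(F(\sigma_{\geq a}A)\to F(\sigma_{\geq a}D^a(A_{a-1}))\bigr).\qedhere
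\]
\end{proof}

We write $\Tot G$ for the extension of an additive invariant $G$ to complexes.

\begin{rem}
By Theorem \ref{thm:univ}, $\Ind\Kb(\A)$ has the universal property of the $\infty$-category of motives over $\A$ in the sense of \cite{MGS}. By \eqref{eq:trunc}, $\Kb(\A)$ is its stable subcategory generated by the motives of the objects of $\A$.
\end{rem}

\begin{cor}\label{cor:cone}
Suppose that $\A$ also has directed pushouts. Then $\Cof(f)$ is the cofiber of $f$ in $\Kb(\A)$, for every chain map $f$. In particular, $\Cof(f)\simeq\Fib(f)[1]$ in $\Kb(\A)$.
\end{cor}

\begin{proof}
Let $\A^{\mathrm{coop}}$ be obtained by reversing both $1$- and $2$-morphisms. The term $\Cof(f)_n$ corepresents the triples $(a\colon A_{n-1}\to T,\ b\colon B_n\to T,\ ad\to bf)$, and the differential is given by the cofiber of the third entry \cite[\S8]{CDW24}. So $\Cof(f)$ is the mapping fiber of $f$ formed in $\A^{\mathrm{coop}}$, with degrees reversed. By Lemma \ref{lem:split}(3) and the adjunction $i\dashv q$, the split sequences of $\A^{\mathrm{coop}}$ are those of $\A$, read backwards. Hence $\ell^\op$ satisfies (H) for $\A^{\mathrm{coop}}$, and Lemma \ref{lem:homological} applies.
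\end{proof}

The same duality gives a version of all our results for $(\infty,2)$-categories that have directed pushouts instead of directed pullbacks.

We discarded the noninvertible $2$-morphisms before localizing. The next result shows that this was necessary.

\begin{thm}\label{thm:nogo}
Let $F\colon\CCh(\A)\to\mathbb D$ be a functor of $(\infty,2)$-categories. Suppose that the underlying functor of $\infty$-categories respects mapping fibers, or merely inverts eliminations. Then $F(A)\to F(0)$ is an equivalence for every complex $A$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:univ}(1) and Proposition \ref{prop:five}, $F$ inverts $A^{\Delta^1}\to A\times A$. So it identifies the two chain maps $A\to A^{\Delta^1}$ which send $a$ to $\id_a$ and to $0\colon a\to a$. Composing with $\cof\colon A^{\Delta^1}\to A$, we find that $e=F(0\colon A\to A)$ is equivalent to $F(\id_A\oplus\id_A[1])$. Hence $\id_{F(A)}$ is a retract of $e$ in $\mathbb D(F(A),F(A))$.

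Let $\eta\colon\id_{F(A)}\to e$ be the image of the $2$-morphism $\id_A\to0$. Then $\eta$ is a retract of its whiskering $\eta e\colon e\to ee$. The latter is the image of $0\to0$ and so is invertible. Therefore the composite $F(A)\to F(0)\to F(A)$ is equivalent to the identity. The other composite is the identity as well.
\end{proof}

\section{Morphisms and objects of the homotopy category}

\subsection{Mapping spectra}

Connective $K$-theory is an additive invariant of the $(\infty,2)$-category $\St$ of small stable $\infty$-categories. So $\Tot K$ is defined on bounded complexes in $\St$. In view of Theorem \ref{thm:univ}, the next proposition is the corepresentability theorem of \cite{BGT13,MGS}. We include a proof, because we need a specific map to be the equivalence.

\begin{prop}\label{prop:corep}
For $X:\A$ there is a unique map
\[
\alpha\colon\map_{\Kb(\A)}(X[0],Y[0])\longrightarrow K(\A(X,Y)),
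\]
natural in $Y$, which sends $\id_X$ to its class. It is an equivalence.
\end{prop}

\begin{proof}
Write $H(Y)$ for the source and $h=\A(X,-)$. By Theorem \ref{thm:univ} and the Yoneda lemma, maps from $H$ to an additive invariant $G\colon\A_1\to\Sp$ correspond to points of $\Omega^\infty G(X)$. This gives $\alpha$.

Waldhausen's simplicial $\infty$-category $S_\bullet\A(T,Y)$ is represented, as a functor of $T$, by a simplicial object $S_\bullet Y$ of $\A$. Its terms are iterated directed pullbacks of copies of $Y$. For a functor $F$ from $\A_1$ or $\St$ to pointed spaces with $F(0)\simeq *$, put
\[
F^+(Y)=\Omega|F(S_\bullet Y)|.
\]
The $1$-skeleton gives a natural map $F\to F^+$. If $F=\Omega^\infty G$ with $G$ additive, then $F(S_\bullet Y)$ is a group object, and this map is an equivalence. For the groupoid core we have $\core^+=\Omega^\infty K$.

Applying $(-)^+$ to $\core\circ h\to\Omega^\infty H$ therefore gives a map $\beta\colon\Omega^\infty Kh\to\Omega^\infty H$ under $\core\circ h$. The composite $\alpha\beta$ is induced by the endomorphism $\core^+\to(\Omega^\infty K)^+\simeq\Omega^\infty K$ of $\Omega^\infty K$. This endomorphism lies under $\core$, so it is the identity by Theorem \ref{thm:K}.

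Since $\A_1$ is semiadditive and both functors preserve finite products, $\beta$ is canonically a map of $\mathbb E_\infty$-groups. As $K$ is connective, it lifts to a map of spectra $Kh\to H$, and $\alpha\beta$ remains an equivalence. Finally, $\beta\alpha$ fixes $\id_X$, so it is the identity of $H$.
\end{proof}

We recall the lax mapping complex $\Map^\lax_\bullet(A,B)$ from \cite[\S7]{CDW24}. Its term in degree $k$ is the stable $\infty$-category of families $g_n\colon A_n\to B_{n+k}$ equipped with $2$-morphisms $dg_n\to g_{n-1}d$. Its differential is
\[
(\delta g)_n=\fib(dg_n\to g_{n-1}d)[n],
\]
and the cycles of degree $0$ are the chain maps. It is a bounded complex in $\St$, functorial in $A$ and $B$.

\begin{thm}\label{thm:maps}
The inclusion of chain maps into lax chain maps induces a natural equivalence
\[
\map_{\Kb(\A)}(A,B)\xrightarrow{\ \simeq\ }\Tot K\bigl(\Map^\lax_\bullet(A,B)\bigr).
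\]
\end{thm}

\begin{proof}
Denote the right hand side by $M(A,B)$. The $\infty$-category $\Map^\lax_k(A,B)$ is an iterated directed pullback of the $\A(A_n,B_{n+k})$. By additivity, evaluation gives a natural equivalence
\[
K\bigl(\Map^\lax_k(A,B)\bigr)\simeq\bigoplus_nK\bigl(\A(A_n,B_{n+k})\bigr).
\]
Both $\A(T,-)$ and $\A(-,T)$ take split sequences to semiorthogonal decompositions. So Lemma \ref{lem:filtration}, applied to $\Tot K$, shows that $M$ takes split sequences in either variable to fiber sequences.

Next, $M$ vanishes when one variable is a disk. By \eqref{eq:trunc} we may assume that the other variable is concentrated in one degree, and then the mapping complex is itself a disk. Thus $M$ descends to a functor on $\Kb(\A)^\op\times\Kb(\A)$ which is exact in each variable.

The chain map $\CCh(\A)(A,B)[0]\to\Map^\lax_\bullet(A,B)$ yields a natural map
\[
\Map_{\Ch(\A)}(A,B)\longrightarrow\Omega^\infty M(A,B).
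\]
The left Kan extension of $\Map_{\Ch(\A)}(A,-)$ along $\ell$ is $\Map_{\Kb(\A)}(A,-)$, and $M(A,-)$ is exact. So this map extends uniquely to $\map_{\Kb(\A)}(A,B)\to M(A,B)$, naturally in both variables. For complexes in degree $0$, the extension is the equivalence of Proposition \ref{prop:corep}. These complexes generate $\Kb(\A)$ under shifts and extensions, and the theorem follows.
\end{proof}

\begin{rem}
A chain map with a lax null-homotopy, meaning one of the form $\delta g$, vanishes in $\Kb(\A)$. Indeed, its class in $M(A,B)$ comes from the disk on $\Map^\lax_1(A,B)$.
\end{rem}

\subsection{Classification of complexes}

Objects that become equivalent in a localization need not be joined by a zigzag of the inverted maps. In our situation an Eilenberg swindle removes the obstruction.

\begin{thm}\label{thm:objects}
Suppose that there is a locally exact functor $S\colon\A\to\A$ with $S\simeq\id\times S$, for example a countable sum or product of copies of the identity. Then two complexes $A$ and $B$ are equivalent in $\Kb(\A)$ if and only if $A\sim B$.
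\end{thm}

\begin{proof}
Suppose that $\ell A\simeq\ell B$. By \eqref{eq:fractions} and Lemma \ref{lem:factor}, there is a fibration $E\to B$ inverted by $\ell$, with $E\sim A$. By Corollary \ref{cor:trivial}, its kernel $N$ satisfies $\ell N\simeq0$, and $A\sim B\times N$. The relation $\sim$ is compatible with products, so it remains to show that $N\sim0$.

The functor $S$ preserves eliminations and the zero object, so $\ell(SN)\simeq0$. Corollary \ref{cor:trivial}, applied to $P(SN)\to SN$, gives $SN\times SN[-1]\sim P(SN)\sim0$. Hence
\[
N\sim N\times SN\times SN[-1]\simeq SN\times SN[-1]\sim0.\qedhere
\]
\end{proof}

\begin{exa}
Let $X$ and $Y$ be small stable $\infty$-categories. Every class in $K_0$ of a stable $\infty$-category is the class of an object. So $X[0]\sim Y[0]$ if and only if there are exact functors $f\colon X\to Y$ and $g\colon Y\to X$ with $[gf]=[\id_X]$ and $[fg]=[\id_Y]$ in the Grothendieck groups of exact endofunctors.
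\end{exa}

\begin{exa}
Let $k$ be a field, and let $\A$ consist of the small idempotent complete $k$-linear stable $\infty$-categories. Consider complexes whose terms have finite full exceptional collections, as Fukaya--Seidel categories do. They lie in the stable subcategory of $\Kb(\A)$ generated by $\Perf(k)$, whose endomorphism ring is $K(k)$. Hence two such complexes are joined by eliminations if and only if
\[
\Tot K(A)\simeq\Tot K(B)\quad\text{as $K(k)$-modules}.
\]
The module $\Tot K(A)$ is finite, so it vanishes if and only if its base change along $K(k)\to\mathbb Z$ does. By Lemma \ref{lem:filtration}, this base change is represented by the complex of free abelian groups $K_0(A_\bullet)$. The differentials are $\pm K_0(d)$, because the two-term subquotients of $A$ are shifts of $\Fib(d)$. Thus $A\sim0$ if and only if $K_0(A_\bullet)$ is exact.
\end{exa}

\begin{exa}\label{exa:swindle}
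Suppose that $\A$ is moreover lax additive in the infinitary sense of \cite{CDW24}, as is the case for presentable stable $\infty$-categories. Then $\A$ has countable products. Its hom-categories have countable sums, so their $K$-theory vanishes. Hence every bounded complex is joined to $0$ by eliminations.
\end{exa}

\section{The derived category}

Let $\St^\perf$ be the $(\infty,2)$-category of small idempotent complete stable $\infty$-categories. Let $\St^c\subset\St^\perf$ consist of the \emph{countable} ones, whose homotopy category has countably many isomorphism classes and countable hom-sets. In this section $\A$ is either of the two. Both have directed pullbacks. Both satisfy the hypothesis of Theorem \ref{thm:objects}, with $SX=\bigoplus_{\mathbb N}X$.

For a thick subcategory $X\subset Y$, we write $Y/X$ for the idempotent completion of the Verdier quotient, and call $X\to Y\to Y/X$ a \emph{Karoubi sequence}. Split sequences are examples. A \emph{localizing invariant} is a functor from $\A_1$ to a stable $\infty$-category which preserves the zero object and takes Karoubi sequences to fiber sequences. We do not require it to preserve filtered colimits.

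\begin{defi}
A \emph{derived elimination} is a chain map $A\to A/D$, where $D\subset A$ is a subcomplex of thick subcategories which is equivalent to a disk. The \emph{derived category} $\Db(\A)$ is the localization of $\Ch(\A)$ at the derived eliminations.
\end{defi}

Let $\N\subset\Kb(\A)$ be the stable subcategory generated by the Karoubi sequences, viewed as three-term complexes.

\begin{lem}\label{lem:verdier}
Every morphism of $\Kb(\A)$ with fiber in $\N$ is a composite of equivalences and images of derived eliminations. Moreover, $\N$ is closed under direct summands.
\end{lem}

\begin{proof}
The objects of $\N$ are iterated extensions of shifted Karoubi sequences. A morphism whose fiber is an extension of two objects is a composite of two morphisms with these objects as fibers. We may therefore assume that the fiber is a Karoubi sequence $N=(X\to Y\to Y/X)$, placed in some degrees.

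By \eqref{eq:fractions}, the connecting morphism is equivalent to the image of a chain map $g\colon B\to N[1]$. So our morphism is equivalent to the fibration $E=\Fib(g)\to B$, whose kernel is $N$. Let $D\subset N$ be the disk on $X$. Then $N/D$ is the disk on $Y/X$. By the third isomorphism theorem for Verdier quotients, both maps in
\[
E\longrightarrow E/D\longrightarrow(E/D)/(N/D)\simeq B
\]
are derived eliminations.

The functor $S$ preserves Karoubi sequences. So it induces an exact endofunctor of $\Kb(\A)$ which preserves $\N$. If $Q=Q'\oplus Q''$ lies in $\N$, then so does $SQ\simeq Q'\oplus SQ$, and hence so does $Q'$.
\end{proof}

\begin{thm}\label{thm:derived}
\leavevmode
\begin{enumerate}
\item The derived category is the Verdier quotient $\Kb(\A)/\N$. In particular, it is stable.
\item For stable $\D$, restriction identifies exact functors $\Db(\A)\to\D$ with localizing invariants $\A_1\to\D$.
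\item Two complexes are equivalent in $\Db(\A)$ if and only if they are joined by a finite zigzag of derived eliminations.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be an additive invariant, and let $D\subset N$ be as in the preceding proof. Both $D$ and $N/D$ are disks, so the defect of $\Tot G$ on $D\to N\to N/D$ is a shift of $\Tot G(N)$. By Lemma \ref{lem:filtration}, it is also a shift of the defect of $G$ on $X\to Y\to Y/X$, since the other degrees contribute nothing. Hence $G$ is localizing if and only if $\Tot G$ vanishes on $\N$. By Theorems \ref{thm:univ} and \ref{thm:NS}, the quotient $\Kb(\A)/\N$ has the universal property in (2).

In particular, $\Ch(\A)\to\Kb(\A)/\N$ is the extension of a localizing invariant. By Lemma \ref{lem:filtration}, it takes degreewise Karoubi sequences to fiber sequences, so it inverts derived eliminations. Conversely, a functor that inverts derived eliminations factors through $\Kb(\A)$, and then through $\Kb(\A)/\N$ by Lemma \ref{lem:verdier}. This proves (1) and (2).

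Since $\N$ is closed under summands, an equivalence in $\Kb(\A)/\N$ is represented by a roof of two morphisms with fibers in $\N$. So (3) follows from Lemma \ref{lem:verdier} and Theorem \ref{thm:objects}.
\end{proof}

Let $\mathcal U\colon\St^\perf\to\Mot$ be the universal localizing invariant preserving filtered colimits \cite{BGT13}.

\begin{thm}\label{thm:motives}
The functor $\Tot\mathcal U\colon\Db(\St^c)\to\Mot$ is fully faithful and extends to an equivalence
\[
\Ind_{\aleph_1}\Db(\St^c)\simeq\Mot.
\]
Hence two bounded complexes in $\St^c$, and in particular two objects of $\St^c$, have equivalent localizing motives if and only if they are joined by a finite zigzag of derived eliminations.
\end{thm}

\begin{proof}
The countable categories are the $\aleph_1$-compact objects of the compactly generated $\infty$-category $\St^\perf$ \cite[\S3]{RSW25}. Let $X\subset Y$ be a thick subcategory, and write $Y$ as an $\aleph_1$-filtered colimit of countable categories $Y_s$. The preimages $X_s\subset Y_s$ of $X$ are countable thick subcategories with colimit $X$. The quotients $Y_s/X_s$ are countable, with colimit $Y/X$. So every Karoubi sequence is an $\aleph_1$-filtered colimit of Karoubi sequences in $\St^c$.

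Let $\D$ be stable with $\aleph_1$-filtered colimits. By the above, localizing invariants $\St^\perf\to\D$ preserving these colimits are the same as localizing invariants $\St^c\to\D$. By Theorem \ref{thm:derived}, they are the same as exact functors $\Ind_{\aleph_1}\Db(\St^c)\to\D$ preserving $\aleph_1$-filtered colimits. By Theorem \ref{thm:RSW}, $\Mot$ has the same universal property. The last assertion follows from Theorem \ref{thm:derived}(3).
\end{proof}

\appendix

\section{Results from homotopical algebra and $K$-theory}\label{app}

We state the quoted results in the form in which they are used.

\begin{thm}[{\cite[Theorems 7.2.8 and 7.2.16]{Cis19}}]\label{thm:fractions}
Let $\C$ be a small $\infty$-category. Let $\G$ be a class of morphisms which contains the equivalences and is closed under composition. Suppose that base changes of morphisms in $\G$ exist and lie in $\G$. Then
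\[
\Map_{\C[\G^{-1}]}(x,y)\simeq\colim_{x':\G(x)^\op}\Map_\C(x',y),
\]
where $\G(x)\subset\C_{/x}$ is the full subcategory on the morphisms in $\G$.
\end{thm}

\begin{thm}[{\cite[Proposition 7.5.6]{Cis19}}]\label{thm:brown}
Let $\C$ be a small $\infty$-category with a terminal object and two wide subcategories, the weak equivalences $W$ and the fibrations. Assume the following:
\begin{itemize}
\item Maps to the terminal object are fibrations. Base changes of fibrations exist and are fibrations.
\item The class $W$ satisfies two-out-of-three, and fibrations in $W$ are stable under base change.
\item Every morphism is a weak equivalence followed by a fibration.
\end{itemize}
Then $\C[W^{-1}]$ has finite limits, and the localization functor preserves the terminal object and pullbacks along fibrations.
\end{thm}

\begin{thm}[{\cite[Theorem I.3.3]{NS18}}]\label{thm:NS}
Let $\N$ be a stable subcategory of a small stable $\infty$-category $\C$. The localization $\C/\N$ at the morphisms with fiber in $\N$ is stable, and its morphisms are represented by roofs. Exact functors out of $\C/\N$ are the same as exact functors out of $\C$ that vanish on $\N$.
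\end{thm}

\begin{thm}[\cite{Wal85,BGT13}; see also \cite{HLS}]\label{thm:K}
Connective $K$-theory takes semiorthogonal decompositions to direct sums. The map $\core\to\Omega^\infty K$ is initial among maps from $\core$ to grouplike additive functors from $\St$ to spaces. In particular, every endomorphism of $\Omega^\infty K$ under $\core$ is homotopic to the identity.
\end{thm}

\begin{thm}[{\cite[Theorem 6.1]{RSW25}}, using \cite{Efi25}]\label{thm:RSW}
Let $\D$ be a stable $\infty$-category with $\aleph_1$-filtered colimits. Restriction along $\mathcal U$ identifies the exact functors $\Mot\to\D$ that preserve $\aleph_1$-filtered colimits with the localizing invariants $\St^\perf\to\D$ that preserve $\aleph_1$-filtered colimits.
\end{thm}

\begin{thebibliography}{BCKW19}

\bibitem[Bar07]{Bar07}
D.~Bar-Natan. Fast Khovanov homology computations. \emph{J. Knot Theory Ramifications} 16 (2007), 243--255.

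\bibitem[BGT13]{BGT13}
A.~Blumberg, D.~Gepner and G.~Tabuada. A universal characterization of higher algebraic $K$-theory. \emph{Geom. Topol.} 17 (2013), 733--838.

\bibitem[Bro73]{Bro73}
K.~S.~Brown. Abstract homotopy theory and generalized sheaf cohomology. \emph{Trans. Amer. Math. Soc.} 186 (1973), 419--458.

\bibitem[BCKW19]{BCKW}
U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges. Controlled objects in left-exact $\infty$-categories and the Novikov conjecture. arXiv:1911.02338.

\bibitem[CDW23]{CDW23}
M.~Christ, T.~Dyckerhoff and T.~Walde. Complexes of stable $\infty$-categories. arXiv:2301.02606.

\bibitem[CDW24]{CDW24}
M.~Christ, T.~Dyckerhoff and T.~Walde. Lax additivity. arXiv preprint, 2024.

\bibitem[Cis19]{Cis19}
D.-C.~Cisinski. \emph{Higher categories and homotopical algebra}. Cambridge University Press, 2019.

\bibitem[Efi25]{Efi25}
A.~I.~Efimov. Rigidity of the category of localizing motives. arXiv:2510.17010.

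\bibitem[HLS22]{HLS}
F.~Hebestreit, A.~Lachmann and W.~Steimle. The localisation theorem for the $K$-theory of stable $\infty$-categories. arXiv:2205.06104.

\bibitem[Lur17]{HA}
J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem[MGS21]{MGS}
A.~Mazel-Gee and R.~Stern. A universal characterization of noncommutative motives and secondary algebraic $K$-theory. arXiv:2104.04021.

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.} 221 (2018), 203--409.

\bibitem[RSW25]{RSW25}
M.~Ramzi, V.~Sosnilo and C.~Winges. Every motive is the motive of a stable $\infty$-category. arXiv:2503.11338.

\bibitem[Tab08]{Tab08}
G.~Tabuada. Higher $K$-theory via universal invariants. \emph{Duke Math. J.} 145 (2008), 121--206.

\bibitem[Wal85]{Wal85}
F.~Waldhausen. Algebraic $K$-theory of spaces. In \emph{Algebraic and geometric topology}, Lecture Notes in Math. 1126, Springer, 1985, 318--419.

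\bibitem[Whi50]{Whi50}
J.~H.~C.~Whitehead. Simple homotopy types. \emph{Amer. J. Math.} 72 (1950), 1--57.

\end{thebibliography}

\end{document}
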